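\documentclass[twoside,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\av}[1]{\bigl\langle #1 \bigr\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Stability of Schur's iterates]{Stability of Schur's iterates: \\ a short proof and the best constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Bessonov--Gubkin stability theorem for Schur's algorithm in the Szeg\H{o} class. It rests on an exact formula for one step of the algorithm and on the mean value property of harmonic functions. The proof yields the constant $\eta^{-(1+r)/(1-r)}$, which is smaller than the original one and cannot be improved.
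\end{abstract}

\subjclass[2010]{42C05, 30H05}
\keywords{Schur's algorithm, Szeg\H{o} class, stability, best constant}

\maketitle

\section{Introduction}

\subsection{Schur's algorithm}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the Lebesgue probability measure on $\T$. Write $\Sch_*(\D)$ for the set of analytic functions in $\D$ that are bounded by $1$ in modulus and are not finite Blaschke products (unimodular constants count as such products). The Schur iterates of $F \in \Sch_*(\D)$ are given by
\begin{equation}\label{schur}
F_0 = F, \qquad zF_{k+1} = \frac{F_k - F_k(0)}{1 - \ov{F_k(0)}F_k}, \qquad k \ge 0.
\end{equation}
Each $F_k$ lies in $\Sch_*(\D)$, so $|F_k| < 1$ in $\D$. One says that $F$ is of Szeg\H{o} class if the number
$$
\eta(F) = \prod_{k \ge 0}\bigl(1 - |F_k(0)|^2\bigr)
$$
is positive. Distances will be measured in the norm $\|F\|_{L^2(r\T)} = \bigl(\int_\T |F(r\xi)|^2\,dm(\xi)\bigr)^{1/2}$. Our aim is the following result.

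\begin{Thm}\label{t1}
Suppose that $F, G \in \Sch_*(\D)$ and $\min(\eta(F), \eta(G)) \ge \eta > 0$. Then
\begin{equation}\label{main}
\|F_n - G_n\|_{L^2(r\T)} \le \eta^{-\frac{1+r}{1-r}}\, r^{-n}\, \|F - G\|_{L^2(r\T)}, \qquad 0 < r < 1, \quad n \ge 0.
\end{equation}
\end{Thm}

The main theorem of Bessonov and Gubkin \cite[Theorem 1.2]{BG1} is the same inequality with the constant
$$
C(\eta, r) = \exp\left(\log\eta^{-1}\cdot\Bigl(2 + \frac{1}{1-\sqrt{1-\eta}}\Bigr)\Bigl(\frac{4}{(1-r)^2} + 1\Bigr)\right)
$$
in place of $\eta^{-\frac{1+r}{1-r}}$. Since $\frac{1+r}{1-r} \le \frac{1}{(1-r)^2}$, Theorem \ref{t1} contains their result for all values of the parameters. Their algorithm for the Ablowitz--Ladik equation uses $r = 1/2$, where the constant in \eqref{main} is $\eta^{-3}$. For $\eta = 1/2$ this equals $8$, while $C(1/2, 1/2)$ exceeds $5\cdot 10^{27}$.

\medskip

It was observed in \cite{BG1} that the rate $r^{-n}$ is optimal. The constant in \eqref{main} is optimal too.

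\begin{Prop}\label{p1}
For each pair $\eta, r \in (0,1)$, Theorem \ref{t1} becomes false if $\eta^{-\frac{1+r}{1-r}}$ is replaced by a smaller number.
\end{Prop}

\subsection{Historical remarks and the idea of the proof}
The proof in \cite{BG1} writes $z(F_1 - G_1)$ as a fraction, expands the numerator, bounds it term by term through the maxima of $|F|$, $|G|$ on $r\T$, and symmetrizes the result. The denominator is linearized separately, with a coefficient depending on $\eta$. The maxima of the iterates are then summed by a lemma that relies on a pointwise estimate from Simon's book \cite[(1.3.58)]{Simon}.

\medskip

From \cite{BG1} we keep the plan of multiplying one-step bounds and the use of orthogonality of $H - H(0)$ to constants. The one-step bound and the summation are done differently. First, if $F - G$ is multiplied by a suitable factor \emph{before} its value at the origin is subtracted, then only one error term remains, and the denominator is a factor of $\eta(F)$; see \eqref{step}. Second, the nonconstant multipliers and the error term are all controlled by one quantity, the mean of $-\log(1 - |zF_k|^2)$ over the circle of radius $\sqrt{r}$. These means satisfy a linear recursive inequality. Nothing about Schur's algorithm is needed beyond its definition.

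\medskip

The logarithmic identity behind this recursion is classical. On the unit circle it is the main step in Boyd's proof \cite{Boyd} of the Szeg\H{o} formula
\begin{equation}\label{szego}
\log\eta(F) = \int_\T \log(1 - |F|^2)\,dm, \qquad F \in \Sch_*(\D),
\end{equation}
see also \cite[Section 2.7]{Simon}. A pointwise relative inside the disk is the entropy formula of Bessonov and Denisov \cite{BD}. We also mention the later paper \cite{BG2}, whose Section 3 studies Schur's algorithm in the Wiener norm on $r\T$ when $\log\eta^{-1}$ is small compared with $1-r$.

\medskip

Section \ref{s2} contains the whole proof of Theorem \ref{t1}. Formula \eqref{szego} is used only in Section \ref{s3}, where Proposition \ref{p1} is proved.

\section{One step of the algorithm. Proof of Theorem \ref{t1}}\label{s2}

Fix $r \in (0,1)$ and put $\lambda = \sum_{j \ge 1} r^j = \frac{r}{1-r}$. We abbreviate $\|\cdot\|_{L^2(r\T)}$ to $\|\cdot\|$ and write $\langle\,\cdot\,\rangle$ for the mean value over the circle $|z|^2 = r$. Thus, for $h = \sum c_j z^j$,
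$$
\|h\|^2 = \sum |c_j|^2 r^{2j}, \qquad \av{|h|^2} = \sum |c_j|^2 r^j.
$$

\begin{Lem}\label{l1}
If $F$ is of Szeg\H{o} class, then
$$
\sum_{k \ge 0}\av{|zF_k|^2 + \tfrac12 |zF_k|^4} \le \lambda \log\eta(F)^{-1}.
$$
\end{Lem}

\noindent{\bf Proof.}
Let $\varphi(x) = -\log(1-x) = x + \frac{x^2}{2} + \ldots$, and set $e_k = \av{\varphi(|zF_k|^2)}$, $\ell_k = \varphi(|F_k(0)|^2)$. It suffices to show that $\sum e_k \le \lambda\sum \ell_k$. By \eqref{schur},
$$
1 - |zF_{k+1}|^2 = \frac{(1 - |F_k(0)|^2)(1 - |F_k|^2)}{|1 - \ov{F_k(0)}F_k|^2}.
$$
Take logarithms and average. The function $\log|1 - \ov{F_k(0)}F_k|$ is harmonic in $\D$, so its mean is $-\ell_k$, and we get $\av{\varphi(|F_k|^2)} = \ell_k + e_{k+1}$. Since $\varphi(rx) \le r\varphi(x)$, it follows that
$$
e_k \le r(\ell_k + e_{k+1}).
$$
The numbers $e_k$ are bounded by $\varphi(r)$, so iteration gives $e_k \le r\ell_k + r^2\ell_{k+1} + \ldots$. Now sum over $k$. \qed

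\medskip

\noindent{\bf Proof of Theorem \ref{t1}.}
Put $a = F(0)$, $b = G(0)$, $u = zF_1$, $v = zG_1$, and
$$
H = (1 + \bar b v)(F - G), \qquad \text{so that} \quad H(0) = a - b.
$$
By \eqref{schur}, we have $(1 + \bar b v)G = b + v$ and $F - a = (1 - \bar a F)u$. Hence
$$
H - H(0) = F - a - (1 - \bar b F)v = (1 - \bar a F)(u - v) - \ov{H(0)}Fv.
$$
As $(1 - \bar a F)(1 + \bar a u) = 1 - |a|^2$, this can be written as
\begin{equation}\label{step}
u - v = \frac{1 + \bar a u}{1 - |a|^2}\,\Bigl(H - H(0) + \ov{H(0)}Fv\Bigr).
\end{equation}
Since $\|H - H(0)\|^2 + |H(0)|^2 = \|H\|^2$, the triangle and Cauchy inequalities bound the squared norm of the last bracket by
$$
\bigl(\|H - H(0)\| + |H(0)|\,\|Fv\|\bigr)^2 \le \bigl(1 + \|Fv\|^2\bigr)\|H\|^2.
$$
Here $\|Fv\|^2 \le \av{|zFv|^2} \le \frac12\av{|zF|^4 + |v|^4}$, because $Fv$ vanishes at the origin and $r^{2j} \le r^{j+1}$ for $j \ge 1$. Next, if $u = \sum_{j \ge 1} c_j z^j$, then on $r\T$ we have
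$$
\log|1 + \bar a u|^2 \le 2|au| \le \sum_{j \ge 1}\bigl(|a|^2 + |c_j|^2\bigr)r^j = \lambda|a|^2 + \av{|u|^2},
$$
and likewise for the factor $1 + \bar b v$ in $H$. Inserting these bounds into \eqref{step} and using $1 + x \le e^x$, we obtain
$$
r^2\|F_1 - G_1\|^2 \le
\frac{\exp\Bigl(\lambda|a|^2 + \lambda|b|^2 + \av{|zF_1|^2 + \frac12|zF_0|^4} + \av{|zG_1|^2 + \frac12|zG_1|^4}\Bigr)}{(1 - |a|^2)^2}\,\|F - G\|^2.
$$
Apply this successively to the pairs $F_k$, $G_k$, $0 \le k < n$. The product of the denominators is at least $\eta^2$. Each of the four terms in the exponent, summed over $k$, gives at most $\lambda\log\eta^{-1}$: the first two because $x \le -\log(1-x)$, the last two by Lemma \ref{l1}. Therefore,
$$
r^{2n}\|F_n - G_n\|^2 \le \eta^{-2 - 4\lambda}\,\|F - G\|^2.
$$
This is \eqref{main}, since $1 + 2\lambda = \frac{1+r}{1-r}$. \qed

\section{Sharpness of the constant. Proof of Proposition \ref{p1}}\label{s3}

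We test the estimate on two functions whose parameters $F_k(0)$, $G_k(0)$ equal the same small number for all $k < n$.

\medskip

\noindent{\bf Proof of Proposition \ref{p1}.}
Fix $\eta, r \in (0,1)$, and suppose that Theorem \ref{t1} holds for these $\eta$, $r$ with a constant $C$ in place of $\eta^{-\frac{1+r}{1-r}}$. Given $n \ge 1$, define $\eps \in (0,1)$ by $(1 - \eps^2)^{n+1} = \eta$. Let $p = (r + z)^N$, $N \ge 1$, and let $t > 0$ be so small that $|tp| \le \eps$ in $\D$. Starting from $F_n = 0$, $G_n = tp$, run the algorithm backwards:
$$
F_k = \frac{\eps + zF_{k+1}}{1 + \eps zF_{k+1}}, \qquad G_k = \frac{\eps + zG_{k+1}}{1 + \eps zG_{k+1}}, \qquad 0 \le k < n.
$$
The functions $F = F_0$, $G = G_0$ belong to $\Sch_*(\D)$, and $F_k$, $G_k$ are their Schur iterates. We have $\eta(F) = (1 - \eps^2)^n \ge \eta$ and, by \eqref{szego}, $\eta(G) = (1 - \eps^2)^n\,\eta(tp) \ge \eta$. At each of the first $n$ steps, \eqref{step} holds with $a = b = \eps$ and $H(0) = 0$. Hence
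$$
z^n(F_n - G_n) = W_t\cdot(F - G), \qquad W_t = \prod_{k=1}^{n}\frac{(1 + \eps zF_k)(1 + \eps zG_k)}{1 - \eps^2},
$$
and our assumption gives $\|p\| \le C\|p/W_t\|$. As $t \to 0$, we have $G_k \to F_k$ uniformly on $r\T$, so $\|p\| \le C\|p/W_0\|$, where $W_0$ does not depend on $N$. As $N \to \infty$, the probability measures $\|p\|^{-2}|p(r\xi)|^2\,dm(\xi)$ converge weakly to the point mass at $\xi = 1$. Consequently,
\begin{equation}\label{lower}
C \ge |W_0(r)| = \prod_{k=1}^{n}\frac{(1 + \eps r x_k)^2}{1 - \eps^2}, \qquad x_k = F_k(r).
\end{equation}

Finally, let $n \to \infty$, so that $n\eps^2 \to \log\eta^{-1}$. The implied constants below depend only on $\eta$ and $r$. From $x_n = 0$ and $x_k(1 + \eps r x_{k+1}) = \eps + r x_{k+1}$ we get $0 \le x_k \le \frac{\eps}{1-r}$ by backward induction. Thus $x_k = \eps + r x_{k+1} + O(\eps^3)$, and summation over $0 \le k < n$ yields $(1-r)\sum_{k=1}^{n} x_k = n\eps + O(\eps)$. Now \eqref{lower} gives
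$$
\log C \ge n\eps^2 + 2\eps r\sum_{k=1}^{n} x_k + O(n\eps^4) = \frac{1+r}{1-r}\,n\eps^2 + O(\eps^2).
$$
In the limit we obtain $\log C \ge \frac{1+r}{1-r}\log\eta^{-1}$. \qed

\end{document}
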